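\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Asymptotics of the Kobayashi distance]{Asymptotics of the Kobayashi distance and strong hyperbolicity on lineally convex domains of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the Kobayashi distance near a lineally convex boundary point of finite type, and near a $C^2$ strongly pseudoconvex point. The bounded additive term in the estimates of Balogh--Bonk and Wang is replaced by an error which decays like a power. We deduce that these domains are strongly hyperbolic. An example in $\C^2$ shows that pseudoconvexity and finite type do not suffice even for a bounded error.
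\end{abstract}

\maketitle

\section{Introduction}

The Kobayashi distance $K=K_\Omega$ of a bounded domain $\Omega\subset\C^n$, $n\ge2$, can rarely be computed, so one tries to describe it by the geometry of the boundary. Write $\delta(x)=\dist(x,\partial\Omega)$, and let $\pi(x)$ be the boundary point nearest to $x$. Balogh and Bonk \cite{BB} proved an estimate of the form
\begin{equation}\label{old}
K(x,y)=\log\frac{M(\pi(x),\pi(y))+\delta(x)\vee\delta(y)}{\sqrt{\delta(x)\delta(y)}}+O(1)
\end{equation}
on strongly pseudoconvex domains. Wang \cite{Wa} obtained it near convex points of finite type, with $M$ the pseudodistance of McNeal \cite{McN}. Lou, Qiao, Wang and Zhong \cite{LQWZ} recently gave a version for convex domains whose additive constant depends only on the type. Kosi\'nski, Nikolov and \"Okten \cite{KNO} refined the strongly pseudoconvex case at small distances, and Nikolov and Thomas \cite{NT} gave Euclidean bounds on locally $\C$-convexifiable domains of finite type. All these estimates determine large distances at best up to a bounded term. On convex domains of finite type, the work of Arosio, Bracci and Fiacchi \cite{ABF} on the Poisson kernel gives the limit of $K(x,y)+\frac12\log\delta(x)$ as $x$ approaches the boundary with $y$ fixed.

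In this paper we replace the term $O(1)$ by an error with power decay, uniformly in both points, and we weaken the convexity assumption. We call $p\in\partial\Omega$ \emph{admissible} if one of the following holds.
\begin{itemize}
\item[(a)] $\partial\Omega$ is $C^\infty$ near $p$, the point $p$ has finite type, and $\Omega$ is lineally convex near $p$. The last condition means that, for some neighbourhood $V$ of $p$, the complex tangent hyperplanes at the points of $\partial\Omega\cap V$ do not meet $\Omega\cap V$.
\item[(b)] $\partial\Omega$ is $C^2$ and strongly pseudoconvex near $p$.
\end{itemize}
Case (a) includes smooth convex and $\C$-convex domains of finite type. For $\xi\in\partial\Omega$ with inner unit normal $\nu(\xi)$, write $y-\xi=w\nu(\xi)+v$ with $w\in\C$ and $v$ complex tangential at $\xi$, and put
$$M(\xi,y)=|w|+\max_{|\lambda|\le1}\delta(\xi+\lambda v).$$
In the convex case this is comparable to McNeal's pseudodistance. Finally, set
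$$m(x,y)=\sqrt{\delta(x)\delta(y)}\;e^{K(x,y)},\qquad x,y\in\Omega .$$

\begin{thm}\label{main}
Let $\Omega\subset\C^n$ be a bounded domain and let $p\in\partial\Omega$ be admissible. There are a neighbourhood $U$ of $p$ and constants $C,\alpha>0$ with the following properties. The function $m$ extends continuously to $(\overline\Omega\cap U)^2$, and $m\asymp M$ on $(\partial\Omega\cap U)^2$. For all $x,y\in\Omega\cap U$,
\begin{equation}\label{new}
\left|K(x,y)-\log\frac{m_*+h}{\sqrt{\delta(x)\delta(y)}}\right|\le C\left(\min\Big\{\frac h{m_*},\frac{m_*}h\Big\}+h\right)^{\alpha},
\end{equation}
where $h=\delta(x)\vee\delta(y)$ and $m_*=m(\pi(x),\pi(y))$.
\end{thm}

The right side is bounded, so \eqref{old} follows at every admissible point. As $h\to0$ it tends to zero, except in the range $m_*\asymp h$. This exception cannot be avoided. In the unit ball $m(\xi,\eta)=|1-\langle\xi,\eta\rangle|$. If $\delta(x)=\delta(y)=m_*=h\to0$, then $\cosh K(x,y)$ tends to $3/2$ or to $\sqrt5/2$, according as $\pi(x)$ and $\pi(y)$ are displaced in a complex tangential direction or in the complex normal direction. We do not determine the best exponent $\alpha$, and our constants depend on the domain.

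Estimate \eqref{old} leads to Gromov hyperbolicity. This property is known for strongly pseudoconvex domains \cite{BB}, for convex domains of finite type (Zimmer \cite{Zi}, see also \cite{Wa}), for pseudoconvex domains of finite type in $\C^2$ (Fiacchi \cite{Fi}), and for $\C$-convex domains of finite type (Sarkar \cite{Sa}). It fails for some pseudoconvex domains of finite type in $\C^3$ (Edigarian \cite{Ed}). The decay of the error gives more, namely strong hyperbolicity in the sense of Nica and \v{S}pakula \cite{NS}. Let $(x|y)_o=\frac12\big(K(x,o)+K(y,o)-K(x,y)\big)$.

\begin{thm}\label{main2}
Let $\Omega$ be a bounded domain all of whose boundary points are admissible. Then $(\Omega,K)$ is strongly hyperbolic: there is $\epsilon>0$ such that
$$e^{-\epsilon(x|y)_o}\le e^{-\epsilon(x|z)_o}+e^{-\epsilon(z|y)_o}\qquad\text{for all }x,y,z,o\in\Omega .$$
\end{thm}

This implies Gromov hyperbolicity with constant $\epsilon^{-1}\log2$. To our knowledge the theorem is new even for strongly convex domains. CAT$(-1)$ spaces are strongly hyperbolic \cite{NS}, but a smooth strongly convex domain is CAT$(-1)$ only if it is biholomorphic to the ball \cite{BCS}.

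We give two applications.

\begin{cor}\label{cor}
Let $\Omega,\Omega_1,\Omega_2$ be domains as in Theorem \ref{main2}.
\begin{enumerate}
\item There is $\beta>0$ such that every geodesic ray $\sigma$ of $\Omega$ converges to a point $\xi\in\partial\Omega$ and, for some $\kappa>0$, satisfies
$$K\big(\sigma(t),\xi+\kappa e^{-2t}\nu(\xi)\big)=O(e^{-2\beta t}),\qquad t\to\infty.$$
Thus rays with the same endpoint converge exponentially after a shift of time.
\item Every map $f:\Omega_1\to\Omega_2$ that preserves the Kobayashi distance extends continuously to $\overline\Omega_1$. The quotient $J=(\delta_2\circ f)/\delta_1$ extends to a positive continuous function on $\overline\Omega_1$, and
$$m_2(f(\xi),f(\eta))^2=J(\xi)J(\eta)\,m_1(\xi,\eta)^2,\qquad \xi,\eta\in\partial\Omega_1.$$
\end{enumerate}
\end{cor}

Convergence of rays without a rate was proved in \cite{AFGG} for strongly pseudoconvex domains and for convex domains of finite type. Biswas, Chatterjee and Sarkar \cite{BCS} found the exact rates on $C^3$ strongly convex domains. Part (2) is an exact form, for isometries, of the bi-Lipschitz boundary estimate for rough isometries in \cite{Wa}.

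Lineal convexity cannot be weakened to pseudoconvexity, as a domain of Kohn--Nirenberg type \cite{KN,Fo} shows.

\begin{proposition}\label{example}
The domain
$$\Omega=\big\{(w,z)\in\C^2:\ \re w>|w|^2+|z|^6+\tfrac32|z|^2\re z^4+|z|^8\big\}$$
is bounded, pseudoconvex and of finite type. There is $\kappa<\frac12$ such that $K((r,0),(s,0))\le\kappa\log(s/r)$ for all small $0<r<s$. Hence \eqref{old} fails near the origin for every $M\ge0$.
\end{proposition}

So the analogue of \eqref{old} in $\C^2$, proved in \cite{LPW} for a Catlin-type model distance, does not hold for the Kobayashi distance itself.

The proof of Theorem \ref{main} rests on the holomorphic support functions of Diederich and Forn\ae ss \cite{DF99,DF03}. Along an almost geodesic which leaves the boundary, the real part of a support function grows at nearly the maximal rate. We bound the total defect in this growth by the deviation of the curve from the normal line. We then bound the deviation by the defect accumulated in a time interval of fixed length. Widman's hole-filling iteration \cite{Wi} turns these two bounds into geometric decay.

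Section 2 fixes notation. In Section 3 we construct the support functions and a local pseudodistance. Section 4 contains the proofs of Theorem \ref{main} and Proposition \ref{example}, and Section 5 those of Theorem \ref{main2} and Corollary \ref{cor}.

\section{Preliminaries}

\subsection{Notation}
We write $a\vee b=\max\{a,b\}$, $a\wedge b=\min\{a,b\}$, and $B(z,r)$ for a Euclidean ball. The relation $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means $f\lesssim g\lesssim f$. The letters $C$ and $c$ denote large and small positive constants, independent of the points considered, which may change from line to line.

Near a $C^2$ piece of the boundary, $\pi$ is well defined and $\nu$ is Lipschitz. There we put
$$\xi_s=\xi+s\nu(\xi)\quad(\xi\in\partial\Omega),\qquad x^s=\pi(x)+s\nu(\pi(x)).$$
For small $s>0$ we have $\pi(\xi_s)=\xi$ and $B(\xi_s,s)\subset\Omega$.

\subsection{The Kobayashi metric}
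Let $k(z;X)=\inf\{|\lambda|: f\in\mathrm{Hol}(\D,\Omega),\ f(0)=z,\ \lambda f'(0)=X\}$. Holomorphic maps contract $k$ and $K$. On the right half-plane $\mathbb H$,
\begin{equation}\label{half}
k_{\mathbb H}(a;X)=\frac{|X|}{2\re a},\qquad \cosh 2K_{\mathbb H}(a,b)=1+\frac{|a-b|^2}{2\re a\re b}.
\end{equation}
On the product of a half-plane and a disc, the distance is the larger of the distances in the two factors.

A \emph{path} is a piecewise $C^1$ curve $\gamma:[0,\ell]\to\Omega$ with $k(\gamma;\gamma')\le1$. It satisfies $K(\gamma(t),\gamma(t'))\le|t-t'|$. Following Poincar\'e geodesics along a chain of analytic discs, we see that $K(x,y)$ is the infimum of $\ell$ over all paths from $x$ to $y$.

\section{The geometry near admissible points}

We fix a compact set $E\subset\partial\Omega$ of admissible points. It will be $\{p\}$ for Theorem \ref{main} and $\partial\Omega$ for Theorem \ref{main2}.

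\subsection{Construction of the support functions}
The function $W$ below is a variant of the support function of \cite{DF99,DF03}, and the idea of adding small pluriharmonic terms is taken from there. We include a proof of the form that we need.

\begin{proposition}\label{charts}
There are $A\ge1$, $L\ge2$ and $0<\rho_0\le1/(2A)$ such that every $\xi\in\partial\Omega$ with $\dist(\xi,E)<\rho_0$ admits a holomorphic map $\Theta=(W,Z):B(\xi,\rho_0)\to\C\times\C^{n-1}$ and a continuous function $Q$ on $\{z\in\C^{n-1}:|z|<2\rho_0\}$ with the following properties.
\begin{itemize}
\item[(S1)] $\Theta(\xi)=0$, $d\Theta(\xi)$ is unitary, and $\|d^2\Theta\|\le A$.
\item[(S2)] A point of $B(\xi,\rho_0)$ at which $\re W>A(|W|^2+Q(Z))$ lies in $\Omega$. On $\Omega\cap B(\xi,\rho_0)$ we have $\re W>A^{-1}(|W|^2+Q(Z))$.
\item[(S3)] $A^{-1}|z|^L\le Q(z)\le A|z|^2$. For each $v\ne0$ there is a complex linear functional $a$ with $a(v)=1$ and
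$$Q(z)\ge A^{-1}Q(v)\big(|a(z)|^2\wedge|a(z)|^L\big)\quad\text{for all }z.$$
\end{itemize}
Moreover, $|W(y)|\asymp M(\xi,y)$ for $y\in\overline\Omega\cap B(\xi,\rho_0)$.
\end{proposition}

\begin{proof}
We may increase $A,L$ and decrease $\rho_0$, so by compactness it suffices to treat $\xi$ near one admissible point $p$. All estimates will be uniform in $\xi$.

In case (b), take a strictly plurisubharmonic $C^2$ defining function $r$ near $p$, scaled so that $|\nabla r(\xi)|=1$. Let $-W$ be its Levi polynomial at $\xi$, so that $r+\re W\asymp|z-\xi|^2$ near $\xi$. Let $Z$ be the complex tangential component of $z-\xi$, and let $Q(z)=|z|^2$. Then (S1)--(S3) hold with $a(z)=\langle z,v\rangle/|v|^2$. Averaging $r$ over complex tangential circles gives $M(\xi,y)\asymp|W(y)|+|Z(y)|^2$, and this is comparable to $|W(y)|$ on $\overline\Omega$.

We turn to case (a).

\emph{Step 1. Coordinates.} Choose unitary coordinates $(w,z)$ centred at $\xi$ in which $\Omega$ is locally $\{\re w>\Phi(\sigma,z)\}$, where $\sigma=\im w$, $\Phi(0)=0$ and $d\Phi(0)=0$. The projective change $(w,z)\mapsto(w,z)/(1+b\cdot z)$ adds $\sigma\im(b\cdot z)$ to the quadratic part of $\Phi$, and it preserves complex lines and hyperplanes. We choose $b$ so that $\Phi_{\sigma z}(0)=0$ in the new coordinates.

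Now $\Phi_z(\sigma,0)=O(\sigma^2)$, so $w=i\sigma+O(\sigma^2)$ on the complex tangent hyperplane at $(\Phi(\sigma,0)+i\sigma,0)$. This hyperplane misses $\Omega$ near the origin, whence $\Phi(\sigma,z)\ge-C\sigma^2$. Put $\Phi_0(z)=\Phi(0,z)\ge0$. Taylor's formula gives $\Phi_0(z)+\sigma\Phi_\sigma(0,z)+C\sigma^2\ge0$. Taking $\sigma=-\Phi_\sigma(0,z)/(2C)$, we get $\Phi_\sigma(0,z)^2\le4C\Phi_0(z)$. Therefore, for some constant $\Lambda$,
\begin{equation}\label{sand}
\tfrac12\Phi_0(z)-\Lambda\sigma^2\le\Phi(\sigma,z)\le2\Phi_0(z)+\Lambda\sigma^2 .
\end{equation}

\emph{Step 2. The function $Q$.} Put $Q(z)=\max_{|\lambda|\le1}\Phi_0(\lambda z)$. Let $L$ bound the order of contact of complex lines with $\partial\Omega$ at $p$, and let $T=T_2+\dots+T_L$ be the Taylor polynomial of $\Phi_0$, split into homogeneous terms. For $\xi$ near $p$, continuity gives $\sum_j\max_{|\lambda|=1}|T_j(\lambda z)|\gtrsim|z|^L$ for $|z|\le1$. The Taylor remainder is $O(|z|^{L+1})$, and all norms on polynomials of degree at most $L$ in $\lambda,\bar\lambda$ are equivalent. Hence, in a small ball $|z|<\rho'$,
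\begin{equation}\label{taylor}
Q(z)\asymp\sum_{j=2}^L\max_{|\lambda|=1}|T_j(\lambda z)| .
\end{equation}
This gives the first part of (S3), and also
\begin{equation}\label{scale}
|\lambda|^LQ(z)\lesssim Q(\lambda z)\lesssim|\lambda|^2Q(z),\qquad|\lambda|\le1 .
\end{equation}

The second part comes from the convexity of the sublevel sets of $Q$ (compare \cite{NPZ}). Given $v\neq0$, let $h=Q(v)=\Phi_0(\lambda_0v)$ with $|\lambda_0|\le1$. The complex tangent hyperplane at $(h,\lambda_0v)$ misses the point $(h,0)\in\Omega$. So it meets $\{w=h\}$ in a set $\{l(z)=1\}$ with $l$ linear. If $Q(z)<h$, then $(h,\lambda z)\in\Omega$ for $|\lambda|\le1$, and thus $|l(z)|<1$. Hence $a=\lambda_0l$ satisfies $a(v)=1$, and $Q(z)\ge h$ whenever $|a(z)|\ge1$. Let $t=|a(z)|>0$. If $|z|<t\rho'$, then $Q(z/t)\ge h$, and \eqref{scale} gives $Q(z)\gtrsim(t^2\wedge t^L)h$. Otherwise $Q(z)\gtrsim|z|^L\gtrsim t^Lh$. This proves (S3).

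\emph{Step 3. A pluriharmonic correction.} Let $T^{\rm hol}$ be the sum of the monomials of $T$ that do not contain $\bar z$, and put
$$H(z)=T^{\rm hol}(2iz)+T^{\rm hol}(-2iz).$$
By \eqref{taylor}, $|H|\lesssim Q$. We claim that for some $\eta>0$,
\begin{equation}\label{claim}
|\xi-p|<\eta,\quad|z|<\eta,\quad\Phi_0(z)\le\eta Q(z)\quad\Longrightarrow\quad\re H(z)\ge\tfrac12Q(z).
\end{equation}
Otherwise there are $\xi_j\to p$ and $0\ne v_j\to0$ such that, with $h_j=Q_j(v_j)$, we have $\Phi_j(0,v_j)/h_j\to0$ and $\re H_j(v_j)<h_j/2$. Consider
$$\varphi_j(\sigma,\lambda)=\Phi_j(h_j\sigma,\lambda v_j)/h_j .$$
By \eqref{taylor}, the Taylor polynomials of degree $L$ of $\varphi_j(0,\cdot)$ are bounded, and along a subsequence they converge to a polynomial $P(\lambda)$. Since $h_j\gtrsim|v_j|^L$ and $d\Phi_j(0)=0$, we have $\varphi_j(\sigma,\lambda)\to P(\lambda)$ in $C^1_{\rm loc}(\mathbb R\times\C)$. In particular $P\ge0$, $P(0)=P(1)=0$ and $\max_{|\lambda|\le1}P=1$.

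The sets $\{\re\omega>\varphi_j(\im\omega,\lambda)\}$ are rescaled two-dimensional slices of $\Omega$. On any fixed bounded region they miss their complex tangent lines once $j$ is large. In the limit,
$$P(\lambda_0)+2\re\big(P_\lambda(\lambda_0)(\lambda-\lambda_0)\big)\le P(\lambda)\qquad(\lambda,\lambda_0\in\C),$$
so $P$ is convex. It vanishes on $[0,1]$, and hence on $\mathbb R$. By convexity $P(\lambda)=g(\im\lambda)$ for a convex polynomial $g\ge0$ with $g(1)\vee g(-1)=1$. The holomorphic part of $P$ is $g(\lambda/2i)$. Thus $H_j(v_j)/h_j\to g(1)+g(-1)\ge1$, a contradiction.

Considering the cases $\Phi_0\le\eta Q$ and $\Phi_0>\eta Q$ separately, we obtain from \eqref{claim} that $\frac12\Phi_0+\epsilon_0\re H\asymp Q$ for a small fixed $\epsilon_0>0$.

\emph{Step 4. The chart.} Put $W=w-(\Lambda+1)w^2+\epsilon_0H(z)$ and $Z=z$. Then (S1) holds. Write $e=\re w-\Phi$ and $G=\Phi+(\Lambda+1)\sigma^2+\epsilon_0\re H$. By \eqref{sand} and Step 3, $G\asymp\sigma^2+Q$, and
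$$\re W=e+G-(\Lambda+1)(\re w)^2 .$$
Near the origin the last term is at most $(|e|+G)/2$ in absolute value. So for $e>0$ we have $\re W\ge(e+G)/2\gtrsim|W|^2+Q$, while for $e\le0$ we have $\re W\le G\lesssim|W|^2+Q$. This is (S2).

Finally, $|W|\asymp|w|+Q(z)$ on $\overline\Omega$ by (S2). The projective change in Step 1 multiplies $(w,z)$ by a factor close to $1$. By \eqref{scale}, it follows that $|w|+Q(z)\asymp M(\xi,\cdot)$.
\end{proof}

\subsection{Estimates in a chart}
Fix one chart $\Theta_\xi$ for each $\xi$; no continuity in $\xi$ is needed. Choose $\rho<\rho_0/20$ so small that $\pi$ is well defined within distance $20\rho$ of $E$, and put
$$U_t=\{z\in\overline\Omega:\dist(z,E)<t\rho\}.$$
Note that $\pi(U_t)\subset U_{2t}$. In this subsection $\xi\in\partial\Omega\cap U_{16}$.

By (S1), $\Theta$ is bi-Lipschitz and its image contains $B(0,\rho_0/2)$. By (S2), $d\Theta(\xi)\nu(\xi)=(1,0)$, so $\Theta(\xi_s)=(s,0)+O(s^2)$. Applying (S3) with $v=\lambda z$ and with $v=z+z'$ gives
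\begin{equation}\label{Qprop}
Q(\lambda z)\le A(|\lambda|^2\vee|\lambda|^L)Q(z),\qquad Q(z+z')\lesssim Q(z)+Q(z').
\end{equation}
By (S2), (S3) and the fact that $\Theta^{-1}(i\im W,Z)\notin\Omega$, we also have
\begin{equation}\label{peak}
|z-\xi|^L+Q(Z(z))+\delta(z)\lesssim\re W(z),\qquad z\in\overline\Omega\cap B(\xi,\rho).
\end{equation}
The next lemma is a localization argument of the kind used in \cite{FR}.

\begin{lemma}\label{loc}
There are $C_0,s_0>0$ with the following property. If $F$ is holomorphic on $\Omega\cap B(\xi,\rho)$ with $\re F>0$, and $z$ is a point of this set with $\re W(z)\le s_0$, then
$$|dF_z(X)|\le2\big(1+C_0\re W(z)\big)\re F(z)\;k(z;X).$$
\end{lemma}

\begin{proof}
Put $\psi=(-\re W)\vee(-c_0)$ on $\Omega\cap B(\xi,\rho)$ and $\psi=-c_0$ on the rest of $\Omega$. For small $c_0$, \eqref{peak} shows that $\psi$ is plurisubharmonic and that $|\cdot-\xi|^L\lesssim-\psi$ on $\Omega$. Let $f$ map a neighbourhood of $\overline\D$ holomorphically into $\Omega$, with $f(0)=z$. Both $|f-\xi|^L$ and $\psi\circ f$ are subharmonic, so
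$$|f(\zeta)-\xi|^L\le\frac{2}{1-|\zeta|}\int_0^{2\pi}|f(e^{i\theta})-\xi|^L\frac{d\theta}{2\pi}\lesssim\frac{-\psi(z)}{1-|\zeta|}\le\frac{\re W(z)}{1-|\zeta|}.$$
Thus $f$ maps the disc of radius $1-C\re W(z)$ into $B(\xi,\rho)$. Apply the Schwarz--Pick lemma to $F\circ f$ on that disc.
\end{proof}

Decrease $s_0$ so that $C_0s_0\le1$, $s_0<\rho/2$, and $|W|>s_0$ at the points of $\overline\Omega$ with $\rho/2\le|z-\xi|<\rho$. Define
$$N_\xi=|W_\xi|\wedge s_0\ \text{ on }\overline\Omega\cap B(\xi,\rho),\qquad N_\xi=s_0\ \text{ on the rest of }\overline\Omega .$$
These functions are uniformly Lipschitz. By Lemma \ref{loc} with $F=W$, the derivative of $\log\big(N_\xi/(1+C_0N_\xi)\big)$ along a path is at most $2$ almost everywhere. Hence
\begin{equation}\label{growth}
\tfrac12N_\xi(z')\le\frac{N_\xi(z')}{1+C_0N_\xi(z')}\le e^{2K(z,z')}N_\xi(z),\qquad z,z'\in\Omega .
\end{equation}
For a small constant $s_1$ it follows that
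\begin{equation}\label{normal}
K(\xi_r,\xi_s)=\tfrac12\log(s/r)+O(s),\qquad0<r\le s\le s_1 .
\end{equation}
Indeed, \eqref{growth} gives the lower bound, and an inner tangent ball of fixed radius gives the upper bound. Since $\{z\in\Omega:\delta(z)\ge s_1\}$ is compact, for a fixed $o\in\Omega$ we get
\begin{equation}\label{base}
K(x,o)\le\tfrac12\log(1/\delta(x))+C,\qquad x\in\Omega\cap U_8 .
\end{equation}

We need two upper bounds. In the second, it is essential that the error is linear in $Q$ and quadratic in $\im w$.

\begin{lemma}\label{upper}
There is $c>0$ such that the following hold for $z=\Theta^{-1}(w,v)$.
\begin{itemize}
\item[(a)] If $s>0$ and $\theta:=|w-s|/s+(Q(v)/s)^{1/L}+s\le c$, then $K(\xi_s,z)\lesssim\theta$.
\item[(b)] If $u:=\re w\ge8r>0$ and $\theta:=Q(v)/u+(\im w/u)^2+u\le c$, then
$$K(\xi_r,z)\le\tfrac12\log(u/r)+C\theta .$$
\end{itemize}
\end{lemma}

\begin{proof}
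(a) Since $B(\xi_s,s)\subset\Omega$, we have $K(\xi_s,\Theta^{-1}(s,0))\lesssim s$. By (S2), $\Theta^{-1}$ maps $\{|w'-s|<s/2,\ Q(v')<s/(4A)\}$ into $\Omega$. Join $(s,0)$ to $(w,0)$ in the disc $\{|w'-s|<s/2\}$. Then join $(w,0)$ to $(w,v)$ in the disc $\lambda\mapsto(w,\lambda v)$. By \eqref{Qprop}, the radius of this last disc can be taken comparable to $(s/Q(v))^{1/L}$.

(b) Fix a large $\kappa\ge2A$ and put $\Psi(\omega,v')=\Theta^{-1}\big(\omega/(1+\kappa\omega),v'\big)$. For $\re\omega>0$, the number $W=\omega/(1+\kappa\omega)$ satisfies $|W|<1/\kappa$ and
$$\re W-A|W|^2\ge\frac{\re\omega+\kappa|\omega|^2/2}{|1+\kappa\omega|^2}\ge\frac{\re\omega}4\wedge\frac1{8\kappa}.$$
So $\Psi$ maps $\{\re\omega>4AQ(v'),\ Q(v')<1/(8\kappa A)\}$ into $\Omega$. We have $K(\xi_r,\Psi(r,0))\lesssim r$, and $z=\Psi(2u'+ib,v)$ with $2u'+ib=w+O(u^2)$. In particular $u'\ge2r$, and \eqref{half} gives
$$K\big(\Psi(r,0),\Psi(u'+ib,0)\big)\le\tfrac12\log(u'/r)+C(b/u')^2 .$$
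Next let $e=4A^23^LQ(v)$. The map $(\omega,\lambda)\mapsto\Psi(\omega,\lambda v)$ sends $\{\re\omega>e\}\times\{|\lambda|<3\}$ into $\Omega$. The distance from $0$ to $1$ in the second factor is $\frac12\log2$. Therefore
$$K\big(\Psi(u'+ib,0),z\big)\le\frac12\log\frac{2u'-e}{u'-e}\le\frac12\log2+C\theta .$$
Adding the three bounds proves (b).
\end{proof}

\subsection{The local pseudodistance}
For $x\in U_8$ and $y\in\overline\Omega$ define
$$D(x,y)=\delta(x)+N_{\pi(x)}(y).$$
This function is bounded, and $D(x,y)<s_0$ implies $|x-y|<\rho$. By \eqref{peak},
\begin{equation}\label{Dbounds}
|x-y|^L+\delta(x)+\delta(y)\lesssim D(x,y)\lesssim|x-y|+\delta(x).
\end{equation}

\begin{lemma}\label{pseudo}
After decreasing $s_1$, the following hold.
\begin{itemize}
\item[(a)] If $x\in U_8$, $y\in\overline\Omega$, $0<s\le s_1$ and $D(x,y)\le cs$, then
$$K(x^s,y^s)\lesssim(D(x,y)/s)^{1/L}+s^{1/L}.$$
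\item[(b)] $D(y,z)\lesssim D(x,y)+D(x,z)$ for $x,y\in U_8$ and $z\in\overline\Omega$.
\end{itemize}
In particular, on $U_8$ the function $D$ is symmetric and satisfies the triangle inequality, both up to a constant factor.
\end{lemma}

\begin{proof}
(a) Let $d=D(x,y)$ and use the chart at $\xi=\pi(x)$. By \eqref{peak}, $\delta(y)+Q(Z(y))\lesssim d$, and the segment from $y$ to $y^s$ lies within $O(s^{1/L})$ of $\xi$. The derivative of $W$ along this segment is thus $1+O(s^{1/L})$, so
$$W(y^s)=s+O(d+s^{1+1/L}).$$
Also $Z(y^s)=Z(y)+O(s)$, so $Q(Z(y^s))\lesssim d+s^2$ by \eqref{Qprop}. Now apply Lemma \ref{upper}(a).

(b) Let $d=D(x,y)+D(x,z)$. We may assume $0<d\le cs_1$. With $s=d/c$, part (a) gives $K(y^s,z^s)\le C$. Put $\eta=\pi(y)$. By \eqref{growth}, $N_\eta(z^s)\lesssim N_\eta(y^s)\lesssim s$. Since $|z-z^s|\lesssim s$ and $N_\eta$ is Lipschitz, $N_\eta(z)\lesssim d$. Finally, $\delta(y)\lesssim d$.

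For the last assertion take $z=x$ and use $D(x,x)\lesssim\delta(x)$.
\end{proof}

\section{Estimates of the Kobayashi distance}

\subsection{The bounded error}
We first prove \eqref{old} in our setting. The upper bound uses the same three-piece curves as \cite{BB,Wa}, and the lower bound follows from \eqref{growth}.

\begin{thm}\label{rough}
For $x,y\in\Omega\cap U_6$ we have $m(x,y)\asymp D(x,y)$.
\end{thm}

\begin{proof}
Let $d=D(x,y)$. If $d$ is small, put $s=Cd$ with $C$ large and go from $x$ to $y$ through $x^s$ and $y^s$. By \eqref{normal} and Lemma \ref{pseudo}(a), $m(x,y)\lesssim d$. If $d\gtrsim1$, this follows from \eqref{base}.

Conversely, let $\gamma:[0,\ell]\to\Omega$ be a path from $x$ to $y$, and put $R=\sqrt{\delta(x)\delta(y)}\,e^\ell$. By \eqref{growth},
$$D(x,\gamma(t))\lesssim\delta(x)e^{2t},\qquad D(y,\gamma(t))\lesssim\delta(y)e^{2(\ell-t)} .$$
If $\delta(x)e^{2\ell}\le R$ or $\delta(y)e^{2\ell}\le R$, we get $d\lesssim R$ by taking $t=\ell$ or $t=0$. Otherwise there is $t\in[0,\ell]$ for which both right sides equal $R$. Then either $D(x,\gamma(t))\ge s_0\gtrsim d$, or $\gamma(t)\in U_8$ and Lemma \ref{pseudo} applies. In both cases $d\lesssim R$. Take the infimum over $\gamma$.
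\end{proof}

\subsection{Almost geodesics}
The following proposition is the main step. Theorem \ref{rough} alone would only give a bounded right side.

\begin{proposition}\label{key}
There are $c,C,\beta>0$ with the following property. Let $\xi\in\partial\Omega\cap U_4$, $y\in\Omega$ and $S=N_\xi(y)$, and let $0<Cr\le s\le cS$. Let $\gamma:[0,\ell]\to\Omega$ be a path from $\xi_r$ to $y$ with $\ell\le K(\xi_r,y)+r$. Then $t=\frac12\log(s/r)$ is less than $\ell$, and
$$K(\gamma(t),\xi_s)\le C(s/S)^\beta .$$
\end{proposition}

\begin{proof}
Write $x=\xi_r$ and $s(t)=re^{2t}$. Define $t_1$ by $s(t_1)=c_1S$, where $c_1<\frac14$ is a small constant. Let $t_*$ be the first time at which $N_\xi(\gamma(t_*))=S$. By \eqref{growth}, $N_\xi(\gamma(t))\le4s(t)$, so $t_1<t_*\le\ell$. The assumption on $\ell$ gives
\begin{equation}\label{almost}
K(x,\gamma(t))\ge t-r,\qquad0\le t\le\ell .
\end{equation}
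On $[0,t_1]$ put
$$w(t)=W(\gamma(t)),\qquad u=\re w,\qquad q=\frac{Q(Z(\gamma))}{u}\le A,\qquad\iota=\frac{\im w}{u}.$$

\emph{Step 1. Rough bounds.} Let $z_*=\gamma(t_*)$ and $t\le t_1$. The points $x$, $\gamma(t)$, $z_*$ lie in $U_6$. If $c_1$ is small, Lemma \ref{pseudo} gives $D(x,z_*)\asymp S\asymp D(\gamma(t),z_*)$. By \eqref{almost} and Theorem \ref{rough},
$$t-r\le K(x,z_*)-(t_*-t)\le K(x,z_*)-K(\gamma(t),z_*)\le\frac12\log\frac{\delta(\gamma(t))}r+C .$$
Thus $\delta(\gamma(t))\gtrsim s(t)$. Together with \eqref{peak} and $|w|\le4s$, this shows that
\begin{equation}\label{apriori}
u(t)\asymp|w(t)|\asymp s(t),\qquad0\le t\le t_1 .
\end{equation}

\emph{Step 2. The defect.} By Lemma \ref{loc}, $|w'|\le u(2+8C_0s)$. For a large constant $C_1$ define
$$\mu(t)=\log\frac{s(t)}{u(t)}+C_1s(t).$$
Since $w(0)=r+O(r^2)$, we have $\mu(0)\ge0$. Moreover,
\begin{equation}\label{mu}
\mu'\ge\Big(2+8C_0s-\frac{u'}u\Big)+2s\ge2s .
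\end{equation}
So $\mu$ is nonnegative and increasing, and it is bounded by \eqref{apriori}.

Let $T\ge1$ be a large number, to be fixed in Step 5. Until then, all constants are independent of $T$. By \eqref{mu},
\begin{equation}\label{sinc}
s(t)\lesssim\mu(t)-\mu(t-T),\qquad T\le t\le t_1 .
\end{equation}
For $t\ge T$ we have $u(t)\ge8r$ by \eqref{apriori}. If $q+\iota^2+u$ is small at $t$, then \eqref{almost} and Lemma \ref{upper}(b) give
\begin{equation}\label{I}
\mu(t)\lesssim q(t)+\iota(t)^2+s(t),\qquad T\le t\le t_1 .
\end{equation}
If it is not small, \eqref{I} holds because $\mu$ is bounded.

\emph{Step 3. The imaginary part.} By \eqref{mu},
$$(\im w')^2\le u^2\Big(2+8C_0s-\frac{u'}u\Big)\Big(2+8C_0s+\frac{u'}u\Big)\lesssim s^2\mu' .$$
Since $\im w(0)=O(r^2)$, the Cauchy--Schwarz inequality yields
$$\iota(t)^2\lesssim r^2+\int_0^te^{-2(t-\tau)}\mu'(\tau)\,d\tau .$$
Split the integral at $t-T$ and use \eqref{sinc}. We obtain
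\begin{equation}\label{II}
\iota(t)^2\lesssim\mu(t)-\mu(t-T)+e^{-2T}\mu(t),\qquad T\le t\le t_1 .
\end{equation}

\emph{Step 4. The tangential part.} We claim that
\begin{equation}\label{III}
q(t)\lesssim\mu(t+T)-\mu(t)+e^{-T}q(t+T),\qquad0\le t\le t_1-T .
\end{equation}
In this step the subscripts $-$ and $+$ denote values at $\gamma(t)$ and $\gamma(t+T)$, and $Q_\pm=Q(Z_\pm)$. We may assume $Z_-\ne0$. Take the functional $a$ from (S3) for $v=Z_-$, and put
$$F=W+c_2Q_-\big(\tfrac12-a(Z)\big),\qquad c_2=2^{1-L}A^{-2}.$$
Then $\re F>0$ on $\Omega\cap B(\xi,\rho)$. This is clear where $|a(Z)|\le\frac12$. Where $|a(Z)|>\frac12$, (S2) and (S3) give $\re W>c_2Q_-|a(Z)|$.

At the first point, $\re F_-=u_-(1-c_2q_-/2)$. At the second, (S3) gives $|a(Z_+)|\le1+(AQ_+/Q_-)^{1/2}$. Since $u_-/u_+\lesssim e^{-2T}$ by \eqref{apriori}, it follows that
$$\re F_+\ge u_+-Q_--(AQ_-Q_+)^{1/2}\ge u_+\big(1-Ce^{-T}(q_-+q_+)\big).$$
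Also $\log(u_+/u_-)\ge2T-(\mu_+-\mu_-)$. As $q\le A$ and $T$ is large, we get
$$\log\frac{\re F_+}{\re F_-}\ge2T-(\mu_+-\mu_-)+\frac{c_2}2q_--Ce^{-T}(q_-+q_+).$$
On the other hand, integrating Lemma \ref{loc} along $\gamma$ bounds the left side by $2T+Cs(t+T)$. Use \eqref{sinc} and absorb the term $Ce^{-T}q_-$. This proves \eqref{III}.

\emph{Step 5. Iteration.} By \eqref{sinc}--\eqref{III}, there is $C_2$ such that for $T\le t\le t_1-T$,
$$\mu(t)+q(t)\le C_2\big(\mu(t+T)-\mu(t-T)\big)+C_2e^{-T}\big(\mu(t)+q(t+T)\big).$$
Fix $T$ so large that $C_2e^{-T}\le\frac14$. Put $\chi(t)=\mu(t-T)+\mu(t)\le2\mu(t)$. Then
$$\tfrac38\chi(t)+q(t)\le C_2\big(\chi(t+T)-\chi(t)\big)+\tfrac14q(t+T).$$
Hence the bounded function $Y=(C_2+\frac38)\chi+q$ satisfies
$$Y(t)\le\vartheta\,Y(t+T),\qquad\vartheta=\frac{C_2}{C_2+3/8}\vee\frac14<1 .$$
Iterating, we find $\beta_0>0$ such that $Y(t)\lesssim(s(t)/S)^{\beta_0}$ on $[T,t_1]$.

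By \eqref{sinc} and \eqref{II}, $s+\iota^2\lesssim\mu\lesssim Y$. Therefore $|w-s|/s\lesssim Y^{1/2}$ and $Q(Z(\gamma))/s\lesssim Y$. When $s(t)/S$ is small, Lemma \ref{upper}(a) gives $K(\gamma(t),\xi_{s(t)})\lesssim Y(t)^{1/L}$. The proposition follows with $\beta=\beta_0/L$.
\end{proof}

\subsection{The asymptotic formula}
We can now show that $m$ is H\"older continuous at every scale. Note that $y$ is an arbitrary point of $\Omega$ in the next statement.

\begin{thm}\label{holder}
There are $c,\alpha>0$ such that for $x,x'\in\Omega\cap U_2$ and $y\in\Omega$ with $D(x,x')\le cD(x,y)$,
$$\left|\log\frac{m(x,y)}{m(x',y)}\right|\lesssim\left(\frac{D(x,x')}{D(x,y)}\right)^\alpha .$$
\end{thm}

\begin{proof}
Put $d=D(x,x')$, $S=D(x,y)$ and $s=\sqrt{dS}$. We have $\delta(x)+\delta(x')\lesssim d$. If $c$ is small, Lemma \ref{pseudo}(b) gives $N_{\pi(x)}(y)\asymp S\asymp N_{\pi(x')}(y)$. We may assume $\beta\le1/L$. Since $S$ is bounded, $s\lesssim s/S$.

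Let $r=\delta(x)$. By \eqref{normal}, $K(x,y)\le\frac12\log(s/r)+K(x^s,y)+Cs$. For the opposite inequality, take $\gamma$ and $t$ as in Proposition \ref{key} with $\xi=\pi(x)$. Then
$$K(x,y)\ge\ell-r\ge t+K(\gamma(t),y)-r\ge\tfrac12\log(s/r)+K(x^s,y)-C(s/S)^\beta .$$
Consequently
$$\log m(x,y)=\tfrac12\log(s\,\delta(y))+K(x^s,y)+O\big((s/S)^\beta\big),$$
and the same holds with $x'$ in place of $x$. By Lemma \ref{pseudo}(a), $K(x^s,(x')^s)\lesssim(d/s)^{1/L}+s^{1/L}$. As $d/s=s/S=(d/S)^{1/2}$, subtraction proves the theorem with $\alpha=\beta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{holder}, the symmetry of $m$ and \eqref{Dbounds} show that $\log m$ has a finite limit at each pair of distinct points of $U_2$. They show the same at each point of $(\partial\Omega\cap U_2)\times\Omega$. At a point $(\xi,\xi)$ with $\xi\in\partial\Omega\cap U_2$, the function $m$ tends to $0$ by Theorem \ref{rough}. So $m$ extends continuously to $U_2\times U_2$, and $m\asymp D$ there by Lemma \ref{pseudo}.

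Take $E=\{p\}$ and a neighbourhood $U\subset B(p,\rho/2)$ of $p$ with $\pi(\Omega\cap U)\subset U$. Proposition \ref{charts} gives $m\asymp M$ on $(\partial\Omega\cap U)^2$. Let $x,y\in\Omega\cap U$, $\xi=\pi(x)$ and $\eta=\pi(y)$. By Lemma \ref{pseudo}, $D(x,y)\asymp m_*+h$. Thus the left side of \eqref{new} is bounded, and only two cases remain.

\emph{Case 1. $h\le cm_*$.} Use Theorem \ref{holder} to replace $x$ by $\xi_t$ and then $y$ by $\eta_t$, and let $t\to0$. This gives $\log m(x,y)=\log m_*+O((h/m_*)^\alpha)$. Since $\log(m_*+h)=\log m_*+O(h/m_*)$, we obtain \eqref{new}.

\emph{Case 2. $m_*\le ch$ and $h\le s_1$.} We may assume $h=\delta(y)$, so that $y=\eta_h$. Lemma \ref{pseudo}(a), applied to $\xi$ and $\eta$, gives $K(\xi_h,y)\lesssim(m_*/h)^{1/L}+h^{1/L}$. By \eqref{normal}, $K(x,\xi_h)=\frac12\log(h/\delta(x))+O(h)$. The logarithm in \eqref{new} equals $\frac12\log(h/\delta(x))+O(m_*/h)$, and \eqref{new} follows.
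\end{proof}

\begin{rmk}
On a bounded convex domain the pluricomplex Green function is $\log\tanh K$. Hence the Poisson kernel of \cite{ABF} is a constant multiple of $\delta(y)/m(\xi,y)^2$. By Theorem \ref{holder} and \eqref{Dbounds}, it is H\"older continuous in $\xi$.
\end{rmk}

\subsection{A pseudoconvex counterexample}

\begin{proof}[Proof of Proposition \ref{example}]
Let $P(z)=|z|^6+\frac32|z|^2\re z^4$. It is subharmonic, since $P_{z\bar z}=9|z|^4+\frac{15}2\re z^4\ge0$. We have $\Omega=\{G<\frac14\}$, where $G=|w-\frac12|^2+P(z)+|z|^8$ is plurisubharmonic and proper. The derivative of $G$ along the flow $(w-\frac12,z)\mapsto(e^{3t}(w-\frac12),e^tz)$ is $6G+2|z|^8$, which is positive where $G\ge\frac14$. So $\Omega$ is a bounded pseudoconvex domain with smooth real-analytic boundary, and hence of finite type.

For $0<b<\frac12$ put $g_b(\zeta)=\zeta^2(1-\zeta)^{-b}$. For $0<\theta<2\pi$,
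$$P(g_b(e^{i\theta}))=\big(2\sin\tfrac\theta2\big)^{-6b}\Big(1+\tfrac32\cos\big(8\theta+2b(\pi-\theta)\big)\Big).$$
The last factor is close to $-\frac12$ when $b$ is near $\frac12$ and $\theta$ is near $0$ or $2\pi$. Hence $\int_0^{2\pi}P(g_b(e^{i\theta}))(1-\cos\theta)\,d\theta\to-\infty$ as $b\uparrow\frac12$. Fix $b$ for which this integral is negative. By dominated convergence, it remains negative for $g(\zeta)=g_b(\tau\zeta)$ with $\tau<1$ close to $1$.

Let $f$ be holomorphic on $\D$, with $\re f$ the Poisson integral of $P\circ g$ and $\im f(0)=0$. Put $\omega(\zeta)=f(\zeta)+(1+\zeta)/(1-\zeta)$. By subharmonicity $\re\omega>P\circ g$ on $\D$, and in particular $\omega(0)>0$. Moreover,
$$\re\omega'(0)-2\omega(0)=-\frac1\pi\int_0^{2\pi}P(g(e^{i\theta}))(1-\cos\theta)\,d\theta>0 .$$
Choose $\tau'<1$ with $\kappa:=\omega(0)/(\tau'|\omega'(0)|)<\frac12$. For all small $a>0$, the disc
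$$\zeta\mapsto\big(a\,\omega(\tau'\zeta),\,a^{1/6}g(\tau'\zeta)\big),\qquad\zeta\in\D,$$
lies in $\Omega$, because the terms $|w|^2+|z|^8$ are $O(a^{4/3})$ on it. Since $g(0)=g'(0)=0$, we conclude that $k((s,0);(1,0))\le\kappa/s$ for small $s>0$. Integration gives the stated bound. Finally $\delta((s,0))=s$ for small $s$, so \eqref{old} would force $K((r,0),(s,0))\ge\frac12\log(s/r)-C$.
\end{proof}

\section{Strong hyperbolicity}

In this section $E=\partial\Omega$, so that $U_t=\{z\in\overline\Omega:\delta(z)<t\rho\}$. We first put the estimates of Section 4 in global form.

\begin{lemma}\label{global}
The function $m$ is bounded and extends continuously to $\overline\Omega\times\overline\Omega$. For $x,x',y,z\in\Omega$,
\begin{gather}
|x-y|^L+\delta(x)\lesssim m(x,y)\lesssim|x-y|+\delta(x),\label{g1}\\
m(x,z)\lesssim m(x,y)+m(y,z),\label{g2}\\
\left|\log\frac{m(x,y)}{m(x',y)}\right|\lesssim\left(\frac{m(x,x')}{m(x,y)}\right)^\alpha\quad\text{if }m(x,x')\le c\,m(x,y).\label{g3}
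\end{gather}
\end{lemma}

\begin{proof}
The set $\Omega\setminus U_6$ is compact, so $m$ is bounded by \eqref{base}. For $x\in\Omega\cap U_6$ and $y\in\Omega$, \eqref{Dbounds} and \eqref{growth} give $\delta(y)\lesssim\delta(x)e^{2K(x,y)}$, that is, $m(x,y)\gtrsim\delta(y)$. It follows that $m(x,y)\asymp1$ unless both points lie in $U_6$. Together with Theorem \ref{rough} and \eqref{Dbounds}, this shows that $m(x,y)\asymp D(x,y)$ for all $x\in\Omega\cap U_6$ and $y\in\Omega$. Now \eqref{g1} and \eqref{g2} follow from \eqref{Dbounds} and Lemma \ref{pseudo}. If $c$ is small, the hypothesis in \eqref{g3} forces $x,x'\in U_2$, and Theorem \ref{holder} applies. The continuous extension was obtained in the proof of Theorem \ref{main}.
\end{proof}

As in \cite{NS}, we deduce strong hyperbolicity from a four-point estimate with a decaying error.

\begin{proof}[Proof of Theorem \ref{main2}]
We have
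$$e^{-2(x|y)_o}=\frac{\delta(o)\,m(x,y)}{m(x,o)\,m(y,o)} .$$
Four points of $\Omega$ can be split into two pairs in three ways. Let $P_1\ge P_2\ge P_3>0$ be the corresponding products of two values of $m$. It suffices to find $\epsilon>0$, independent of the points, such that
\begin{equation}\label{ptolemy}
P_1^\epsilon\le P_2^\epsilon+P_3^\epsilon ;
\end{equation}
the theorem then holds with $2\epsilon$. Let $c_3>0$ be a small constant. If $P_3\ge c_3P_1$, then \eqref{ptolemy} holds as soon as $c_3^\epsilon\ge\frac12$.

Suppose that $P_3<c_3P_1$. Name the points so that $P_3=ab$, where $a=m(x,x')\le b=m(y,y')$, and so that $e=m(x,y)$ is the smallest of the other four values of $m$. By \eqref{g2},
$$m(x',y)\lesssim a+e,\qquad m(x,y')+m(x',y')\lesssim b+e .$$
Hence $P_1\lesssim(a+e)(b+e)$, and
$$\frac{P_3}{P_1}\gtrsim\frac{a}{a+e}\cdot\frac b{b+e}\ge\Big(\frac a{a+e}\Big)^2 .$$
For small $c_3$ this gives $a/e\lesssim(P_3/P_1)^{1/2}$, so \eqref{g3} applies both to $(x,x',y)$ and to $(x,x',y')$. Therefore
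$$\log\frac{P_1}{P_2}=\left|\log\frac{m(x,y)\,m(x',y')}{m(x',y)\,m(x,y')}\right|\le C_3\Big(\frac{P_3}{P_1}\Big)^{\alpha/2}.$$
If $\epsilon\le(\alpha/2)\wedge C_3^{-1}$, then $1-(P_2/P_1)^\epsilon\le\epsilon\log(P_1/P_2)\le(P_3/P_1)^\epsilon$. This is \eqref{ptolemy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Let $y=\sigma(0)$; constants may now depend on $y$. By Lemma \ref{global},
$$\delta(\sigma(\tau))e^{2\tau}=m(\sigma(\tau),y)^2/\delta(y)\asymp1 .$$
Hence $m(\sigma(t),\sigma(\tau))\asymp e^{-2t}$ for $\tau\ge t$. By \eqref{g1}, $\sigma$ converges to a point $\xi\in\partial\Omega$. It follows that $\delta(\sigma(\tau))e^{2\tau}\to\kappa:=m(\xi,y)^2/\delta(y)>0$.

Fix a large $t$ and let $\tau$ be much larger. There are paths from $\sigma(\tau)$ to $y$ through $\sigma(t)$ whose two pieces have lengths arbitrarily close to $\tau-t$ and $t$. Apply Proposition \ref{key} to them at the boundary point $\pi(\sigma(\tau))$, with $r=\delta(\sigma(\tau))$ and $s=re^{2(\tau-t)}\asymp e^{-2t}$. Here $S\gtrsim\delta(y)$ by \eqref{Dbounds}. We obtain
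$$K\big(\sigma(t),\ \pi(\sigma(\tau))+s\,\nu(\pi(\sigma(\tau)))\big)\lesssim e^{-2\beta t}.$$
Now let $\tau\to\infty$.

(2) For $x,y\in\Omega_1$ the definition of $m$ gives
\begin{equation}\label{mob}
m_2(f(x),f(y))^2=J(x)J(y)\,m_1(x,y)^2 .
\end{equation}
Fixing $y$ and using Lemma \ref{global}, we see that $J\asymp1$. Then \eqref{g1} gives $|f(x)-f(y)|^L\lesssim|x-y|+\delta_1(x)$, where $L$ is the exponent for $\Omega_2$. So $f$ extends continuously to $\overline\Omega_1$. By \eqref{mob} with $y$ fixed, $J$ also extends to a positive continuous function. Passing to the limit in \eqref{mob} completes the proof.
\end{proof}

\end{document}
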